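# A short proof of pointwise purity for Lusztig sheaves of tame quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Xiao proved that Lusztig's flag sheaves for a tame quiver are pointwise pure on certain loci $X(c,m)$. We give a short proof that works at every point. It also gives odd vanishing and the Frobenius eigenvalues. We replace flags by chains of maps with controlled kernels, and stratify the space of such chains in two ways. The proof uses no perverse sheaves, no transverse slices and no theory of weights. We then recover Wu and Xiao's restriction and transition formulas.

## 1. Introduction

Let $Q$ be a tame quiver, that is, an acyclic orientation of an extended Dynkin diagram, and let $\delta$ be its minimal positive imaginary root. Representations are finite-dimensional over $\overline{\mathbb F}_q$. Cohomology has coefficients in $\overline{\mathbb Q}_\ell$, and Frobenius means geometric Frobenius.

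A *type* is a sequence $\mathbf e=(e_1,\dots,e_n)$ of dimension vectors. For a representation $M$, consider the projective variety of flags of subrepresentations
$$\mathrm{Fl}_{\mathbf e}(M)=\{U_1\subseteq\dots\subseteq U_n\subseteq M:\ \underline{\dim}\,U_j=e_j\}.$$
As $M$ ranges over the representation space $E_\nu$, these varieties are the fibres of a projective morphism $\pi$ from a smooth variety, of dimension $d$ say. Lusztig's *flag sheaves* are the complexes $R\pi_*\overline{\mathbb Q}_\ell[d](d/2)$ for the types in which each successive quotient is supported at one vertex.

Let $c$ be a representation with no homogeneous regular summand. Let $Y(c,m)\subseteq E_\nu$ consist of the representations $c\oplus R$ with $R$ homogeneous regular of dimension $m\delta$. Let $X(c,m)\subseteq Y(c,m)$ be the locus where $R$ is a sum of $m$ non-isomorphic regular simples. The main theorem of Wu and Xiao [WX, Theorem 4.1] says that *every flag sheaf is pointwise pure of weight $0$ on every $X(c,m)$.*

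Call a representation defined over $\mathbb F_q$ *split* if each regular composition factor of its regular part is defined over $\mathbb F_q$. Every representation is split over some finite field.

**Theorem A.** *Let $M$ be split over $\mathbb F_q$ and let $\mathbf e$ be any type. Then $\mathrm{Fl}_{\mathbf e}(M)$ has no odd cohomology, and every Frobenius eigenvalue on $H^{2i}(\mathrm{Fl}_{\mathbf e}(M))$ equals $q^i$.*

**Corollary B.** *Every flag sheaf is pointwise pure of weight $0$ on all of $E_\nu$.*

*Proof.* By proper base change, the stalk at $M$ in degree $i$ is $H^{i+d}(\mathrm{Fl}_{\mathbf e}(M))(d/2)$. Extending the field replaces Frobenius by a power and does not change weights. So we may assume that $M$ is split and apply Theorem A. ∎

For non-split $M$, the eigenvalues on $H^{2i}$ are therefore $q^i$ times roots of unity. These roots do occur. If $M$ is a sum of two homogeneous regular simples exchanged by Frobenius, then $\mathrm{Fl}_{(\delta)}(M)$ is a pair of conjugate points.

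### Previous work

The Dynkin case is due to Lusztig [L90]. Wu and Xiao treated the Kronecker quiver in [WX0] and all tame quivers in [WX]. Their general proof combines:

- a long straightening induction for restrictions of flag sheaves;
- smallness estimates and two constructions of transverse slices;
- the decomposition theorem and results on intersection complexes for cyclic quivers;
- an induction on supports using weight filtrations.

They report that Xu and Zhao independently proved pointwise purity by a different method. I have not seen that work and claim no priority over it for the statements above.

Odd vanishing or affine pavings were also known for:

- Dynkin quivers [Ma, Zh] and rigid representations [Ma];
- nilpotent representations of cyclic quivers [Sa, ES];
- the Kronecker quiver [MM, Theorem A.1];
- quiver Grassmannians of indecomposables of tame quivers [CEFR];
- flag varieties of indecomposables in types $\widetilde A$ and $\widetilde D$ [Zh], where type $\widetilde E$ is left conditional.

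None of these results is used below.

### What is new

The main contribution is the proof of Theorem A, given in §§3–4. It needs only the classification of representations of $Q$ and formal properties of equivariant homology, both recalled in §2. It treats all tame types and all tubes in the same way.

The conclusion is also stronger than [WX, Theorem 4.1]. It holds at every point, and it determines the eigenvalues at split points, not just their absolute values. Wu and Xiao leave this refinement open in their discussion of a suggestion of Schiffmann.

Some ingredients have familiar origins. Sorting maps by kernel and image is a standard counting device in Hall algebras; see [ER, Fe]. The way we kill a connecting homomorphism comes from Atiyah–Bott [AB] and Kirwan [Ki]. Lemma 2 is a variant of Lusztig's restriction calculation [L93, §9.2] and of the $\mathrm{Ext}^2$-vanishing used in [Ma, Zh].

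## 2. Standard facts

### Representations

See [DR] or [CB]. Let $\partial=\langle\delta,-\rangle$ be the defect, a linear function of the dimension vector.

**(R1)** An indecomposable is preprojective, regular or preinjective according as its defect is negative, zero or positive. Write $M=M_P\oplus M_R\oplus M_I$ accordingly. If $A$ belongs to a later one of these three classes than $B$, then $\mathrm{Hom}(A,B)=0=\mathrm{Ext}^1(B,A)$.

**(R2)** Regular representations are closed under kernels, cokernels and extensions. The simple objects of this abelian category are the *regular simples*. Its indecomposables are uniserial, and are determined by their regular top and length.

**(R3)** Preprojective and preinjective indecomposables, and non-homogeneous regular simples, are determined among indecomposables by their dimension vectors.

By Lang's theorem, a Frobenius-stable isomorphism class has a unique $\mathbb F_q$-form. So the representations in (R3) are defined over $\mathbb F_q$. If $M$ is defined over $\mathbb F_q$, the decomposition in (R1) can be chosen over $\mathbb F_q$.

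We will often use the following consequence of (R1).

**(R4)** If $U_I=0$ and $U'\subseteq U$, then $U'_I=0$. Hence $\partial U'\le0$, with equality exactly when $U'$ is regular. In that case $U'\subseteq U_R$.

Finally, suppose $A$ and $B$ have arrow maps $x'$ and $x''$. Then $\mathrm{Ext}^1(B,A)$ is the cokernel of
$$\bigoplus_i\mathrm{Hom}(B_i,A_i)\longrightarrow\bigoplus_{i\to i'}\mathrm{Hom}(B_i,A_{i'}),\qquad \eta\longmapsto\eta x''-x'\eta. \tag{1}$$

### Equivariant homology

All varieties, groups and morphisms are defined over $\mathbb F_q$. Put $H_i(X)=H^i_c(X)^\vee$. For a linear algebraic group $G$ acting on $X$, equivariant Borel–Moore homology is
$$H_i^G(X)=H_{i+2\dim\Omega}\big((X\times\Omega)/G\big)(-\dim\Omega).$$
Here $\Omega$ is an open subset of a representation of $G$, on which $G$ acts freely and whose complement has large codimension; compare [EG]. If $X\to X/G$ is a torsor, then $H_*^G(X)=H_*(X/G)$. The first Chern class of a character of $G$ acts on $H_*^G(X)$, lowering degrees by $2$.

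Call $X$ *Tate* if $H^G_*(X)$ vanishes in odd degrees and every Frobenius eigenvalue on $H^G_{2i}(X)$ is $q^{-i}$. Theorem A says that $\mathrm{Fl}_{\mathbf e}(M)$ is Tate for the trivial group.

Write $\approx$ for an isomorphism up to an even shift and the matching Tate twist. This relation preserves the Tate property. A *stratification* is a finite partition into invariant locally closed subsets that can be ordered so that all initial unions are closed.

We use the following facts. All the maps in them are compatible with Frobenius and with Chern classes.

**(H1)** A closed invariant subset $Z\subseteq X$ gives an exact sequence
$$\cdots\to H_i^G(Z)\to H_i^G(X)\to H_i^G(X\setminus Z)\to H_{i-1}^G(Z)\to\cdots.$$
If $X$ has a stratification with Tate strata, the connecting maps vanish by parity. Then $X$ is Tate, and $H_*^G(X)$ is an iterated extension of the homologies of the strata.

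**(H2)** Equivariant vector bundles and equivariant proper bijections preserve homology up to $\approx$. If $P\subseteq G$ is the semidirect product of $L$ and a connected unipotent normal subgroup, then
$$H_*^G(G\times^PV)=H_*^P(V)\approx H_*^L(V).$$
The Künneth formula holds: $H_*^{G\times G'}(X\times X')=H_*^G(X)\otimes H_*^{G'}(X')$.

**(H3)** If $L$ is a product of general linear groups, then a point is Tate for $L$. Its homology $H_*^L(\mathrm{pt})$ is free of rank one over the polynomial ring $H^*(BL)$. A nontrivial character has nonzero first Chern class in this ring.

## 3. Chains

Let $M$ be defined over $\mathbb F_q$. For a type $\mathbf e$, not necessarily increasing, fix graded vector spaces $W_j$ of dimension $e_j$. Put $|\mathbf e|=\sum_j\dim W_j$. Let $C_{\mathbf e}(M)$ be the variety of *chains*
$$U_1\xrightarrow{f_1}U_2\longrightarrow\cdots\longrightarrow U_n\xrightarrow{f_n}U_{n+1}=M,$$
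where $U_j$ is a representation on $W_j$ and the $f_j$ are arbitrary homomorphisms.

The group $G_{\mathbf e}$ of graded automorphisms of $W_1,\dots,W_n$ acts on $C_{\mathbf e}(M)$. For an invariant locally closed subset $Z$, write $\mathsf H(Z)=H_*^{G_{\mathbf e}}(Z)$. Let $t$ be the first Chern class of the determinant of $G_{\mathbf e}$ on $\bigoplus_jW_j$.

Let $F_{\mathbf e}(M)\subseteq C_{\mathbf e}(M)$ be the open set where all $f_j$ are injective. It is a $G_{\mathbf e}$-torsor over $\mathrm{Fl}_{\mathbf e}(M)$. Hence
$$\mathsf H(F_{\mathbf e}(M))=H_*(\mathrm{Fl}_{\mathbf e}(M)),\quad\text{and } t \text{ is nilpotent on this space.} \tag{2}$$

Let $\mathcal K$ be a class of representations that contains $0$ and is closed under direct summands. Call $\mathcal K$ *finite* if, in each representation space, it is a locally closed union of finitely many orbits, each defined over $\mathbb F_q$. Let $C^{\mathcal K}_{\mathbf e}(M)$ be the set of chains with $U_1,\dots,U_n\in\mathcal K$.

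**Lemma 1.** *If $\mathcal K$ is finite, then $C^{\mathcal K}_{\mathbf e}(M)$ is Tate. If also $\mathbf e\ne0$, then $t$ is injective on its homology.*

*Proof.* Stratify by the orbit of $(U_1,\dots,U_n)$. A stratum is $G_{\mathbf e}\times^PV$, where
$$P=\prod_{j=1}^n\mathrm{Aut}(U_j),\qquad V=\bigoplus_{j=1}^n\mathrm{Hom}(U_j,U_{j+1}).$$
Write each $U_j$ as a sum of indecomposables defined over $\mathbb F_q$. This exhibits $P$ as the semidirect product of a product $L$ of general linear groups and a connected unipotent group. By (H2), the homology of the stratum is $\approx H^L_*(\mathrm{pt})$. If $\mathbf e\ne0$, the determinant is nontrivial on the scalars in $L$. Now apply (H3) and (H1). ∎

Suppose $M=A\oplus B$ over $\mathbb F_q$. An *$A$-subchain* of a chain $U$ consists of subrepresentations $U'_j\subseteq U_j$ with $f_j(U'_j)\subseteq U'_{j+1}$ and $U'_{n+1}=A$. The quotient $U/U'$ is a chain ending in $B$.

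For invariant locally closed subsets $X\subseteq C_{\mathbf a}(A)$ and $Y\subseteq C_{\mathbf b}(B)$, define $X*Y\subseteq C_{\mathbf a+\mathbf b}(M)$ to be the set of chains $U$ having an $A$-subchain $U'$ with $U'\in X$ and $U/U'\in Y$, after a choice of bases.

**Lemma 2.** *Let $Z\subseteq C_{\mathbf e}(M)$ be invariant and locally closed, and let $\Sigma$ be a set of types. Suppose that, for each $U\in Z$, there is an $A$-subchain with type in $\Sigma$ that contains all other such subchains. Let $Z_{\mathbf a}$ be the locus where this largest subchain has type $\mathbf a$.*

1. *The sets $Z_{\mathbf a}$ form a stratification of $Z$.*
2. *Suppose $Z_{\mathbf a}=X*Y$. Suppose also that for all $A_\bullet\in X$, $B_\bullet\in Y$ and $1\le j\le n$,*
$$\mathrm{Ext}^1(B_j,A_{j+1})=0,\quad\text{or}\quad j<n\text{ and }B_j\to B_{j+1}\text{ is injective}. \tag{3}$$
*Then $\mathsf H(Z_{\mathbf a})\approx\mathsf H(X)\otimes\mathsf H(Y)$, with $t$ acting as $t\otimes1+1\otimes t$.*

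*Proof.* Having an $A$-subchain of a given type is a closed condition, because Grassmannians are projective. Ordering the types by decreasing $|\mathbf a|$ proves part 1.

For part 2, choose decompositions $W_j=W'_j\oplus W''_j$ with $\underline{\dim}\,W'_j=a_j$. Let $P\subseteq G_{\mathbf e}$ be the stabilizer of the $W'_j$. It is parabolic, with Levi factor $L=G_{\mathbf a}\times G_{\mathbf e-\mathbf a}$.

Let $V\subseteq Z_{\mathbf a}$ be the closed set where the $W'_j$ form an $A$-subchain. A chain in $Z_{\mathbf a}$ has exactly one $A$-subchain of type $\mathbf a$. So $G_{\mathbf e}\times^PV\to Z_{\mathbf a}$ is a proper bijection.

At a point of $V$, the arrow maps of $U_j$ and the map $f_j$ have the block forms
$$\begin{pmatrix}x'_j&\xi_j\\0&x''_j\end{pmatrix},\qquad\begin{pmatrix}f'_j&\eta_j\\0&f''_j\end{pmatrix}.$$
Here $\xi_{n+1}=0$, since $M=A\oplus B$. The diagonal blocks range over $X\times Y$. The other blocks are subject only to the linear equations
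$$(\eta_jx''_j-x'_{j+1}\eta_j)+f'_j\xi_j-\xi_{j+1}f''_j=0\qquad(1\le j\le n).$$

These equations can be solved with arbitrary right-hand sides. Put $\xi_1=0$ and take $j=1,\dots,n$ in turn.

- In the first case of (3), put $\xi_{j+1}=0$ and solve for $\eta_j$, using (1).
- In the second case, put $\eta_j=0$ and solve for $\xi_{j+1}$, using the injectivity of $f''_j$.

Thus $V$ is the kernel of a surjection of $L$-equivariant vector bundles on $X\times Y$. It is therefore itself such a bundle, and (H2) finishes the proof. ∎

The next proposition is the key step.

**Proposition 3.** *Let $\mathcal K$ be finite. Let $D\subseteq C_{\mathbf e}(M)$ be the set of chains for which all the kernels $K_j=\ker(U_j\to M)$ lie in $\mathcal K$. Assume that:*

1. *$D$ is locally closed and Tate;*
2. *$\mathrm{Fl}_{\mathbf e-\mathbf a}(M)$ is Tate whenever $\mathbf a\neq0$ is the type of $(K_1,\dots,K_n)$ for a chain in $D$.*

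*Then $\mathrm{Fl}_{\mathbf e}(M)$ is Tate.*

*Proof.* Apply Lemma 2 with $A=0$, $B=M$, and $\Sigma$ the set of all types. The largest $0$-subchain is the chain of kernels. The strata are
$$D_{\mathbf a}=C^{\mathcal K}_{\mathbf a}(0)*F_{\mathbf e-\mathbf a}(M).$$
Condition (3) holds for $j<n$ by injectivity, and for $j=n$ because $A=0$. So
$$\mathsf H(D_{\mathbf a})\approx\mathsf H\big(C^{\mathcal K}_{\mathbf a}(0)\big)\otimes H_*\big(\mathrm{Fl}_{\mathbf e-\mathbf a}(M)\big).$$

Let $\mathbf a\ne0$. Then $D_{\mathbf a}$ is Tate, by Lemma 1 and assumption 2. On its homology, $t\otimes1$ is injective by Lemma 1, and $1\otimes t$ is nilpotent by (2). These operators commute, so their sum $t$ is injective.

Put $F=D_0=F_{\mathbf e}(M)$, an open subset of $D$. By (H1), $t$ is injective on $\mathsf H(D\setminus F)$. By (2), it is nilpotent on $\mathsf H(F)$. The connecting map $\mathsf H(F)\to\mathsf H(D\setminus F)$ commutes with $t$, so it is zero. Hence $\mathsf H(F)$ is a quotient of $\mathsf H(D)$, and $F$ is Tate. ∎

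## 4. Proof of Theorem A

Let $M$ be split over $\mathbb F_q$.

### Step 1: $M$ is regular and every $e_j$ has defect zero

Let $\mathcal T$ be the class of regular representations all of whose regular composition factors occur in $M$. We check that $\mathcal T$ is finite.

By (R2), it has finitely many isomorphism classes in each dimension. They are defined over $\mathbb F_q$ because $M$ is split.

A representation of defect zero is regular exactly when it has no subrepresentation of positive defect. This is an open condition. A regular representation lies in $\mathcal T$ exactly when it has a filtration in which each subquotient $N$ satisfies
$$\underline{\dim}\,N=\underline{\dim}\,S,\qquad\mathrm{Hom}(S,N)\ne0$$
for some regular composition factor $S$ of $M$. Indeed, such an $N$ is regular by (R4) and (R2), so a nonzero map $S\to N$ is an isomorphism. The existence of such a filtration is a closed condition, by semicontinuity of $\dim\mathrm{Hom}$ and projectivity of flag varieties. So $\mathcal T$ is locally closed, and hence finite.

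Now form $D$ as in Proposition 3, with $\mathcal K=\mathcal T$. If $U_j\in\mathcal T$, then $K_j\in\mathcal T$ by (R2). Conversely, suppose $K_j\in\mathcal T$. The image of $U_j$ in $M$ then has defect zero, so it lies in $\mathcal T$ by (R4). Hence $U_j\in\mathcal T$.

Thus $D=C^{\mathcal T}_{\mathbf e}(M)$, which is Tate by Lemma 1. The types $\mathbf e-\mathbf a$ in Proposition 3 again consist of vectors of defect zero. By induction on $|\mathbf e|$, the variety $\mathrm{Fl}_{\mathbf e}(M)$ is Tate.

### Step 2: $M_I=0$ and $\mathbf e$ is arbitrary

Let $\mathcal P$ be the class of preprojective representations, and form $D$ with $\mathcal K=\mathcal P$. A representation is preprojective exactly when it has no nonzero subrepresentation of defect $\ge0$. So $\mathcal P$ is open, and it is finite by (R3). The set $D$ is also open: its complement is the closed set where some map $U_j\to M$ kills a nonzero subrepresentation of defect $\ge0$.

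By Proposition 3 and induction on $|\mathbf e|$, it suffices to prove that $D$ is Tate.

Let $U\in D$. A preinjective summand of $U_j$ would lie in $K_j$, so there is none. The kernel of $(U_j)_R\to M_R$ is regular and lies in $K_j$, so it is zero. Thus the $(U_j)_R$ form an $M_R$-subchain with injective maps, and the quotient chain has preprojective terms. By (R4), this subchain contains every $M_R$-subchain whose terms have defect zero.

Apply Lemma 2 with $A=M_R$, $B=M_P$, and $\Sigma$ the set of types whose entries have defect zero. For $\mathbf a\in\Sigma$, we claim that the corresponding stratum of $D$ is
$$F_{\mathbf a}(M_R)*C^{\mathcal P}_{\mathbf e-\mathbf a}(M_P).$$
We have just shown that the stratum lies in this set. Conversely, let $U$ lie in this set, with subchain $U'$. Since $U'_j$ injects into $M$, the kernel $K_j$ embeds in the preprojective representation $U_j/U'_j$. So $U\in D$. Moreover, $U'_j$ is regular by (R4) and has preprojective quotient, so $U'_j=(U_j)_R$. This proves the claim.

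Condition (3) holds by (R1), since $B_j$ is preprojective and $A_{j+1}$ is regular. The first factor is Tate by Step 1, and the second by Lemma 1. By Lemma 2 and (H1), $D$ is Tate.

### Step 3: the general case

Put $A=M_I$ and $B=M_P\oplus M_R$. The flag varieties of $B$ are Tate by Step 2. So are those of $A$: taking annihilators identifies them with flag varieties of the dual $A^*$, which is a preprojective representation of $Q^{\mathrm{op}}$.

Apply Lemma 2 to $Z=F_{\mathbf e}(M)$, with $\Sigma$ the set of all types. The largest $A$-subchain consists of the preimages of $A$. The strata are
$$F_{\mathbf a}(A)*F_{\mathbf e-\mathbf a}(B).$$
Condition (3) holds for $j<n$ by injectivity. It holds for $j=n$ by (R1), since $B_n\subseteq B$ has no preinjective summand. All the strata are therefore Tate, and so is $\mathrm{Fl}_{\mathbf e}(M)$. ∎

This completes the proof of the purity theorem.

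## 5. The restriction and transition formulas

We now recover [WX, Theorem 3.3, Proposition 4.2 and Theorem 4.8]. Only this section uses perverse sheaves.

Like [WX], we start from Lusztig's description of the canonical basis ([L92]; see [LL] for arbitrary orientations and [XXZ, §7] for the strata).

- The sets $Y(c,m)$ form a finite partition of $E_\nu$ into locally closed subsets, and $Y(0,m)$ is open in $E_{m\delta}$.
- The set $X(c,m)$ is smooth, irreducible, and open and dense in $Y(c,m)$. Ordering the $m$ homogeneous simples gives a connected $S_m$-cover of it over $\mathbb F_q$. This defines a local system $L_\chi$ for each irreducible character $\chi$ of $S_m$.
- Put $I_{c,m,\chi}=\mathrm{IC}(X(c,m),L_\chi)$, normalized to be perverse of weight $0$. Over $\overline{\mathbb F}_q$, every flag sheaf is a direct sum of shifts of these complexes. Those that occur are the *canonical basis sheaves*.

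Let $N_{c,m,\chi}$ be the trace function of $I_{c,m,\chi}|_{Y(c,m)}$, extended by zero. Put $v=-\sqrt q$.

**Theorem C.** *Let $K$ be a flag sheaf or a canonical basis sheaf. Then $K|_{Y(c,m)}$ is pure of weight $0$, and over $\overline{\mathbb F}_q$,*
$$K|_{Y(c,m)}\simeq\bigoplus_{\chi,r}\big(I_{c,m,\chi}|_{Y(c,m)}[r]\big)^{\oplus b_{c,m,\chi,r}}. \tag{4}$$
*Every Frobenius eigenvalue on the multiplicity space indexed by $(\chi,r)$ is $q^{-r/2}$. Consequently the trace function of $K$ is*
$$\sum_{c,m,\chi}\Big(\sum_r b_{c,m,\chi,r}\,v^{-r}\Big)N_{c,m,\chi}.$$

*Proof.* Put $A=c_I\oplus c_R$ and $B=c_P$. For $R\in Y(0,m)$, (R1) and the orthogonality of distinct tubes give
$$\mathrm{Hom}(A,R\oplus B)=\mathrm{Hom}(R,B)=0,\qquad\mathrm{Ext}^1(R\oplus B,A)=\mathrm{Ext}^1(B,R)=0. \tag{5}$$
Let $\sigma\colon Y(0,m)\to Y(c,m)$ send $R$ to $A\oplus R\oplus B$. In (a) and (b), let $K$ be a flag sheaf.

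**(a) Pullback along $\sigma$.** The path algebra is hereditary, so vanishing of $\mathrm{Ext}^1$ passes to subrepresentations of the first argument. The stratification in Step 3 and the vector bundles of Lemma 2 therefore exist for $A\oplus(R\oplus B)$, and then for $R\oplus B$, with $R$ as a parameter. It follows that $\sigma^*K$ is an iterated extension of complexes
$$R\Gamma(\mathrm{Fl}_{\mathbf a}(A))\otimes R\Gamma(\mathrm{Fl}_{\mathbf b}(B))\otimes K'|_{Y(0,m)}[s](s/2),$$
where $K'$ is a flag sheaf on $E_{m\delta}$.

The first two factors are pure of weight $0$ by Theorem A. So is the third, by Deligne's theorem and the openness of $Y(0,m)$. This open set misses the closure of every other $X(c',m')$. Hence $\sigma^*K$ is pure of weight $0$, and its simple perverse constituents are among the $I_{0,m,\chi}|_{Y(0,m)}$.

**(b) Descent to $Y(c,m)$.** Let $G_\nu$ be the base-change group of $E_\nu$, and define
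$$\alpha\colon G_\nu\times Y(0,m)\to Y(c,m),\qquad(g,R)\mapsto g\,\sigma(R).$$
By Krull–Schmidt, each fibre is an orbit of a connected group $\mathrm{Aut}(c\oplus R)\times G_{m\delta}$.

Let $V$ be the smooth variety of block upper triangular representations whose diagonal blocks are isomorphic, in order, to $A$, to some $R\in Y(0,m)$, and to $B$. Let $P$ be the corresponding parabolic subgroup. By (1) and (5), the action map $P\times Y(0,m)\to V$ is surjective and has surjective differential. In particular, $V\subseteq Y(c,m)$.

The set $V$ is closed in $Y(c,m)$. Indeed, let $M\in\overline V\cap Y(c,m)$ have first block $A'$. By semicontinuity and (5),
$$\dim\mathrm{Hom}(A,A')\ge\dim\mathrm{End}(A)=\dim\mathrm{Hom}(A,M).$$
So every map $A\to M$ lands in $A'$, and $A'$ is the unique copy of $A$ in $M$. Dually, the last block is the unique quotient of $M$ isomorphic to $B$. Thus $M\in V$.

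This uniqueness also shows that $G_\nu\times^PV\to Y(c,m)$ is a proper bijection. So, up to a universal homeomorphism, $\alpha$ is a smooth surjection with connected fibres. Pullback along such a map detects purity. After a shift, it is exact and fully faithful on perverse sheaves, and it preserves simple objects and intermediate extensions [BBD, 4.2.4–4.2.6, 5.1.14].

Now $\alpha^*K=\overline{\mathbb Q}_\ell\boxtimes\sigma^*K$ by equivariance, and $\alpha$ matches the ordering covers of $X(c,m)$ and $X(0,m)$. By (a), $K|_{Y(c,m)}$ is pure of weight $0$, with constituents among the $I_{c,m,\chi}|_{Y(c,m)}$. Pure complexes are geometrically semisimple ([BBD, 5.3.8, 5.4.5], or [Su] equivariantly). This proves (4) for flag sheaves, and hence for their direct summands.

**(c) Eigenvalues.** Say that a complex is *Tate at split points* if, for every $s$ and every point split over $\mathbb F_{q^s}$, all eigenvalues of $\mathrm{Fr}^s$ on its stalk in degree $i$ equal $q^{si/2}$. Flag sheaves have this property by Theorem A.

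Suppose $J$ has this property. Suppose also that $J$ is geometrically a sum of shifts of simple perverse sheaves $I_\beta$, which are either sheaves $I_{c',m',\chi'}$ on $E_\nu$ or sheaves $I_{c,m,\chi}|_{Y(c,m)}$ on $Y(c,m)$. Write
$${}^pH^j(J)=\bigoplus_\beta V_{\beta,j}\otimes I_\beta,$$
where the multiplicity spaces $V_{\beta,j}$ are Frobenius modules. The perverse spectral sequence degenerates. So $V_{\beta,j}\otimes\mathcal H^i_x(I_\beta)$ is a Frobenius subquotient of $\mathcal H_x^{i+j}(J)$.

For all large $s$, the ordering cover that defines $I_\beta$ has an $\mathbb F_{q^s}$-point, by Lang–Weil. Its image $x$ is split, and $\mathrm{Fr}^s$ acts trivially on the stalk of the local system at $x$. Hence each eigenvalue $\lambda$ on $V_{\beta,j}$ satisfies $\lambda^s=q^{sj/2}$ for all large $s$. Taking two consecutive values of $s$ gives $\lambda=q^{j/2}$. The same subquotient relation now shows that each $I_\beta$ occurring in $J$ is Tate at split points.

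Apply this first to flag sheaves on $E_\nu$. It shows that canonical basis sheaves are Tate at split points. Then apply it to $J=K|_{Y(c,m)}$, for either kind of $K$, with $j=-r$. This gives the stated eigenvalues, and with them purity. The trace formula follows by summing over the strata. ∎

Wu and Xiao read off the transition coefficients from the canonical basis to the PBW basis from this trace formula, using [XXZ, Lemma 9.13].
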